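# Completion of H^∞ matrices: dimension-free bounds, Denjoy domains and Jones–Marshall surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a Riemann surface and let $A$ be an $n\times k$ matrix over $H^\infty(X)$, $k<n$, whose $k\times k$ minors satisfy the corona condition. A *completion* of $A$ is an invertible $n\times n$ matrix over $H^\infty(X)$ whose first $k$ columns are $A$.

### Known results

On the disc, completions exist by the Carleson–Fuhrmann–Vasyunin theorem and Tolokonnikov's lemma [N]. Tolokonnikov [To] treated bordered surfaces.

Brudnyi [B1, Theorem 1.1] treated *$N$-domains*. Here $N$ is relatively compact in an open Riemann surface $M$, the inclusion induces $\pi_1(N)\cong\pi_1(M)$, and an $N$-domain is a $\pi_1$-injective subdomain of a covering of $N$. In [B2] he treated coverings of Carathéodory hyperbolic surfaces of finite type. In both papers the bounds depend on $n$.

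Later work gave projective freeness for $N$-domains [BS1] and certain Behrens domains [B3], and stable rank one for coverings of bordered surfaces [B4]. See [BS2, §6.4] for a survey.

The corona theorem also holds on all Denjoy domains [GJ] and on the surfaces of Jones and Marshall [JM]. To my knowledge, completion was open for both classes. For the second it is posed as an open question in [B2].

### New results

We consider three classes of surfaces.

* $X\in\mathcal S(m,s)$, where $0<s\le1$, if there is a holomorphic $f:X\to\mathbb C^m$ with $|f|\le1$ such that every loop $\ell$ with $\operatorname{diam}f(\ell)<s$ is contractible in $X$.
* A *Denjoy domain* is $\widehat{\mathbb C}\setminus E$, where $E$ is any proper closed subset of $\mathbb R\cup\{\infty\}$.
* We call $X$ a *Jones–Marshall surface* if it has a Green function $g(\cdot,o)$ that tends to $0$ at infinity and whose critical points are simple and form an interpolating sequence for $H^\infty(X)$.

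Norms are operator norms, with the supremum taken over $X$. Hilbert spaces are separable.

**Theorem 1.** Let $1\le k<n\le\infty$. Let $A$ be a holomorphic $n\times k$ matrix on $X$ with $\|A\|\le1$ and $\det(A^*A)=\sum|\text{minors}|^2\ge\delta^2>0$. Then $A$ has a completion $\tilde A$ in each of the following cases.

(a) $X\in\mathcal S(m,s)$. Here
$$\|\tilde A\|\le C(m,s),\qquad \|\tilde A^{-1}\|\le C(m,s)\,\delta^{-2}\log(e/\delta).$$
If $n<\infty$, there is also a completion with $\det\tilde A=1$ and $\|\tilde A^{\pm1}\|\le C(m,s,\delta)$.

(b) $X$ is a Denjoy domain. Here $\|\tilde A^{\pm1}\|\le C(\delta)$, independently of $X$, $n$ and $k$.

(c) $X$ is a Jones–Marshall surface and $n<\infty$. Here $\|\tilde A^{\pm1}\|\le C(X,n,\delta)$.

In (b) and (c), for finite $n$, dividing the last column by the determinant gives determinant one. No dimension-free bound is claimed after that step.

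**Theorem 2.** Let $P\in H^\infty(X,\mathcal L(H))$ satisfy $P^2=P$ and $\|P\|\le K$, where $K\ge1$. There are a Hilbert space $H_0$ and bounded holomorphic operator functions $\Theta,\Lambda$ with
$$\Theta\Lambda=P,\qquad\Lambda\Theta=I_{H_0}$$
in each of the following cases.

(a) $X\in\mathcal S(m,s)$, with $\|\Theta\|\le C(m,s)$ and $\|\Lambda\|\le C(m,s)K$.

(b) $X$ is a Denjoy domain, with both norms at most $C(K)$.

(c) $X$ is a Jones–Marshall surface and $\dim H<\infty$, with both norms at most $C(X,K,\dim H)$.

In particular, $H^\infty(X)$ is projective free in all three cases.

Theorem 1(a) contains the completion theorems of [B1] and [B2], as the examples below show. It removes their dependence on $n$ and allows $n=\infty$. Its dependence on $\delta$ is optimal up to the logarithm, even for the disc [T2]. Part (b) strengthens the Garnett–Jones theorem. Part (c) answers the question of [B2] for the class defined above. Some hypothesis on $X$ is needed, because the corona theorem can fail [L].

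**Examples.**

1. If $U\to X$ is holomorphic and $\pi_1$-injective and $X\in\mathcal S(m,s)$, then $U\in\mathcal S(m,s)$. Embed $M$ in $\mathbb C^3$ and rescale. Subsets of $\overline N$ with small image lie in coordinate discs of $M$. Hence all $N$-domains lie in $\mathcal S(3,s(N))$.
2. A Carathéodory hyperbolic surface of finite type is a bordered surface $N$ minus finitely many points (Stout; see [B2]). Cover $\overline N$ by open sets that meet $N$ in simply connected sets containing at most one puncture. In any covering, the components over these sets are discs or punctured discs. Filling in the punctures does not change $H^\infty$ and gives a surface in $\mathcal S(3,s)$, with $s$ independent of the covering.
3. The same argument applies to every covering of the disc minus an *infinite* interpolating sequence. Take $f$ to be the pullback of its Blaschke product $b$. Components of the preimage under $b$ of a small disc are simply connected and contain at most one zero [G, X.1].

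**Sources of ideas.** The reduction to flat bundles follows [To, B1]. Averaging goes back to Forelli [F], Pommerenke [P] and [JM]. Solving $\bar\partial$ with peak functions follows Jones [J], here combined with a Carleman weight. Pushing winding to the boundary along slits recalls Treil [T1]. In Section 7, the use of reflection, of exponentials of Cauchy integrals, and of interpolation where $E$ is thick comes from [GJ].

**Conventions.** The half-plane $\mathbb H$ carries the metric $|dz|/y$. The symbols $d,dA,\nabla,\Delta$ and the balls $\mathbb B(z,r)$ refer to this metric. Harmonic measure is $\mu_z$, and $S_r$ is the open $r$-neighbourhood of $S$. Holomorphic maps into a unit ball are $\frac12$-Lipschitz.

To *mollify at scale $r$* is to convolve with a smooth radial probability kernel of radius $r$. This commutes with isometries and fixes holomorphic functions.

Constants $C,c>0$ are *controlled*: they depend only on the parameters of the statement at hand, including sparseness constants. Except in Section 8, they never depend on $\dim H$.

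## 2. Sparse sets

Call $S\subset\mathbb H$ *sparse* if
$$\sup_w\int_{S_1}e^{-d(w,z)}\,dA(z)<\infty .$$
This is the invariant form of Carleson's condition. We use the following standard facts; see [G, Chapters VI–VII].

**(S1)** Finite unions and $r$-neighbourhoods of sparse sets are sparse. A separated sequence $z_j=x_j+iy_j$ is sparse if and only if it is interpolating. In that case its Blaschke product satisfies $y_j|b'(z_j)|\ge c$, and there are $F_j\in H^\infty$ with $F_j(z_j)=1$ and $\sum|F_j|\le C$.

**(S2)** Suppose $F_j(z_j)=1$ and $\sum|F_j|\le K$. The outer factors $o_j$ of $F_j/K$ satisfy $\sum|o_j|\le1$. The function $-\log|o_j|$ is nonnegative and harmonic, and is at most $\log K$ at $z_j$. So $|o_j|\ge c(K,r)$ on $\mathbb B(z_j,r)$.

**(S3)** If $S$ is sparse, a Green potential gives a bounded smooth subharmonic $\psi$ with $\Delta\psi\ge1$ on $S_1$. Conversely, if a bounded subharmonic function has $\Delta\psi\ge c$ on some $S_t$, then $S$ is sparse, by the Riesz representation.

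**(M)** If $v\ge0$ is superharmonic, the endpoints of the geodesic rays from $z$ on which $\sup v>\lambda$ have $\mu_z$-measure at most $Cv(z)/\lambda$. This follows from Hall's radial projection lemma [MS].

Completing a square shows that for smooth $v$ and $0\le\kappa\le1$,
$$\Delta(\kappa^2e^v)\ge\kappa^2e^v\Delta v-2e^v\big(|\nabla\kappa|^2+|\Delta\kappa|\big).\tag{2.1}$$

**Lemma 2.1.** Let $f:\mathbb H\to\mathbb C^m$ be holomorphic with $|f|\le1$, and let $\eta>0$. There is a closed sparse set $S$ such that $\operatorname{diam}f(L)<\eta$ for every connected $L\subset\mathbb H\setminus S$.

*Proof.* Carleson's contour theorem ([C], [G, VIII.5]) states the following. For small $\beta>0$ there is $\varepsilon\in(0,\beta)$ such that every holomorphic $\phi$ with $|\phi|\le1$ admits an open set $O$ with
$$\{|\phi|<\varepsilon\}\subset O\subset\{|\phi|<\beta\},$$
for which arc length on $\partial O\cap\mathbb H$ is a Carleson measure of norm at most $C(\beta)$.

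Let $v(z)$ be the proportion of $\mathbb B(z,\varepsilon/2)$ occupied by $O$. Then $v$ is continuous, equals $1$ where $|\phi|\le\varepsilon/2$, and equals $0$ where $|\phi|\ge2\beta$. If $v(z)=\frac12$, the relative isoperimetric inequality shows that $\partial O$ has hyperbolic length at least $c\varepsilon$ in this ball. So $\{v=\frac12\}$ is sparse.

Take the union of these sets for $\phi=(f_i-a)/2$, with $a$ in a finite $\varepsilon$-net of the unit disc. On a connected set avoiding the union, each $f_i$ stays within $4\beta$ of a constant. Choose $\beta<\eta/(8\sqrt m)$. ∎

**Lemma 2.2.** Let $F_j(z_j)=1$ and $\sum|F_j|\le K$. Let $E_j\subset\partial\mathbb H$ satisfy $\mu_{z_j}(E_j)\ge\varepsilon$. There are geodesic rays $R_j$ from $z_j$ to points of $E_j$ such that
$$\sup_w\sum_je^{-d(w,R_j)}\le C(K,\varepsilon).\tag{2.2}$$
Their union is sparse. If a group of isometries permutes the data and acts freely on the indices, the rays can be chosen equivariantly.

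*Proof.* By (S2) and (M), there is a ray from $z_j$ to $E_j$ on which $|o_j|\ge c(K,\varepsilon)$. In the equivariant case, choose it for one index in each orbit and translate. Let $q_j\in R_j$ be nearest to $w$. By Harnack's inequality,
$$c\,e^{-d(w,q_j)}\le e^{-d(w,q_j)}\int|o_j|\,d\mu_{q_j}\le\int|o_j|\,d\mu_w .$$
Summing gives (2.2). Sparseness follows because the integral of $e^{-d(w,\cdot)}$ over the $1$-neighbourhood of $R_j$ is at most $Ce^{-d(w,R_j)}$. ∎

## 3. A solution operator for ∂̄ with small norm

For a Banach-valued form $u=u_0\,d\bar z$ on $\mathbb H$, put $|u|=y\|u_0\|$. For $z_j\in\mathbb H$, put $D_j=\{|z-z_j|<y_j/4\}$. This disc contains $\mathbb B(z_j,1/5)$.

**Lemma 3.1.** Let $\Omega\supset\mathbb H$ be a plane domain, let the discs $D_j$ be locally finite in $\Omega$, and let $W\subset\bigcup D_j$. Suppose that $h_j\in H^\infty(\Omega)$ and a Hilbert-valued holomorphic $b$ on $\Omega$ satisfy
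$$\sum|h_j|\le K,\qquad|h_j|\ge1\text{ on }D_j,\qquad\|b\|\le K,\qquad y_j\|b'(z_j)\|\ge1/K.$$
For every $\tau>0$ there is $N=N(K,\tau)$ such that the following holds with $\varphi(z)=e^{N\|b(z)\|^2}$. There is a linear operator $T$, taking bounded continuous Banach-valued $(0,1)$-forms that vanish off $W$ to continuous functions on $\Omega$, such that
$$\bar\partial Tu=u,\qquad\sup\frac{\|Tu\|}{\varphi}\le\tau\sup\frac{|u|}{\varphi}.\tag{3.1}$$

*Proof.* Partition $\bigcup D_j$ into Borel sets $W_j\subset D_j$. With $dm$ denoting Lebesgue measure, put
$$Tu(z)=\sum_j\frac1\pi\int_{W_j}\frac{h_j(z)}{h_j(\zeta)}\,e^{2N\langle b(z)-b(\zeta),\,b(\zeta)\rangle}\,\frac{u_0(\zeta)}{z-\zeta}\,dm(\zeta).$$
The $j$th term is continuous, and its distributional $\bar\partial$ is $1_{W_j}u$. The exponential has modulus $\varphi(z)\varphi(\zeta)^{-1}e^{-N\|b(z)-b(\zeta)\|^2}$.

Rescale $D_j$ to the unit disc $\mathbb D$ and apply Hölder's inequality with exponents $3/2$ and $3$. The $j$th term has norm at most
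$$C|h_j(z)|\,\varphi(z)\Big(\int_{\mathbb D}e^{-3N|\beta|^2}dm\Big)^{1/3}\sup\frac{|u|}\varphi .$$
Here $\beta$ is the rescaled component of $b(\cdot)-b(z)$ in the direction $b'(z_j)$. It is holomorphic on $4\mathbb D$, with $|\beta|\le2K$ and $|\beta'(0)|\ge1/(4K)$.

Such functions form a compact family of nonconstant functions. By Dini's theorem the integral tends to $0$ uniformly as $N\to\infty$. Finally, $\sum|h_j|$ converges locally uniformly by the sub-mean inequality, so we may sum over $j$. ∎

**The invariant case.** Let $W$ be sparse and invariant under a Fuchsian group $\Gamma$, with $d(z,\gamma z)\ge c$ for $z\in W$ and $\gamma\ne1$. Lift a fine maximal separated subset of $W/\Gamma$ to obtain $(z_j)$. Lemma 3.1 then applies on $\Omega=\mathbb H$, with $h_j=Co_j$ and $b$ the Blaschke product of $(z_j)$. The weight $\varphi$ is $\Gamma$-invariant, although $T$ need not commute with $\Gamma$.

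**Lemma 3.2.** Let $\mathcal Y$ be the Banach space of bounded continuous $\Gamma$-invariant $\mathcal L(H)$-valued $(0,1)$-forms on $\Omega$ that vanish off $W$, with norm $\sup|u|/\varphi$. Here $\Gamma$ may be trivial, and $1\le\varphi\le K_2$. Let $\alpha\in\mathcal Y$ satisfy $|\alpha|\le K_1$. Suppose a linear map $T$ from $\mathcal Y$ to invariant continuous functions satisfies (3.1) with $\tau\le1/(4K_1)$.

Then there is an invariant continuous $M$ with
$$\bar\partial M=-\alpha M,\qquad\|M^{\pm1}\|\le e^{K_2}.$$
If $\dim H<\infty$ and $\operatorname{tr}\alpha=0$, one can take $\det M=1$.

*Proof.* The map $Eu=[\alpha,Tu]$ has norm at most $\frac12$ on $\mathcal Y$. For $0\le t\le1$ put $v_t=-T(I+tE)^{-1}\alpha$. Then
$$\bar\partial v_t+t[\alpha,v_t]=-\alpha,\qquad\|v_t\|\le K_2.$$
If $\operatorname{tr}\alpha=0$, replace $v_t$ by its traceless part, which has the same two properties.

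Solve $\dot M_t=v_tM_t$, $M_0=I$, in the Banach algebra of bounded continuous invariant functions whose $\bar\partial$ lies in $\mathcal Y$. Then $\|M_t^{\pm1}\|\le e^{K_2}$. The form $Z_t=\bar\partial M_t+t\alpha M_t$ satisfies $\dot Z_t=v_tZ_t$ and $Z_0=0$, so it vanishes. Take $M=M_1$. ∎

## 4. Smoothing a frame along rays

**Lemma 4.1.** Let $\Gamma$ be a free, possibly trivial, Fuchsian group with a unitary representation $\rho$ on $H$. Let $S$ be closed and invariant, let $0<t\le1$, and assume $d(z,\gamma z)\ge20t$ for $z\in S$ and $\gamma\neq1$. Let $G:\mathbb H\setminus S\to GL(H)$ be holomorphic with
$$G(\gamma z)=\rho(\gamma)G(z),\qquad\|G^{\pm1}\|\le K.\tag{4.1}$$
Let $(R_j)$ be an invariant family of rays satisfying (2.2), such that each point of $S$ is within $t$ of an initial point. Put $\mathcal R=\bigcup R_j$.

Then there is a smooth equivariant $\tilde G:\mathbb H\to GL(H)$, equal to $G$ off $\mathcal R_{6t}$, with $\|\tilde G^{\pm1}\|$ and $\|\nabla\tilde G\|$ controlled. If $\dim H<\infty$ and $\det G=\det\rho=1$, then $\det\tilde G=1$ can be arranged.

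*Proof.* Call a map into $GL(H)$ *tame* if its norm, the norm of its inverse and its local Lipschitz constant are controlled.

An operator $g$ with $\|g^{\pm1}\|\le C$ can be written $e^{ia}e^b$ with $a,b$ self-adjoint, $\|a\|\le2\pi$ and $\|b\|\le\log C$. So the path $e^{ira}e^{rb}$, $0\le r\le1$, joins $I$ to $g$ tamely. If $\det g=1$, then $\operatorname{tr}b=0$. We get $\operatorname{tr}a=0$ by taking the eigenvalues of $a$ in $[0,2\pi)$ and lowering some of them by $2\pi$. The path then lies in $SL$.

*Step 1: edges.* Cover $S_t$ by an invariant complex of geodesic triangles, each meeting $S_t$, with diameter at most $t/2$ and inradius at least $ct$. One may use the Delaunay triangles of the lift of a maximal $t/10$-separated subset of $S_{5t}/\Gamma$. The group acts freely on the cells.

Keep $G$ on the closure of the complement of the triangles, where it is tame by Cauchy's estimates. Assign the value $I$ to one vertex in each remaining orbit of vertices, and a tame path to one edge in each remaining orbit of edges. Extend equivariantly. This gives a tame map $G_0$ off the open triangles.

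*Step 2: a correction for each triangle.* Let $V$ be a triangle. Choose, equivariantly, a ray $R_j$ starting within $3t$ of its incentre. Let $R_V$ be the ray from the incentre with the same endpoint. It stays within $3t$ of $R_j$. Each $j$ is used boundedly often, so by (2.2) each ball of radius $3$ meets boundedly many $R_V$.

Let $\vartheta\in(-\pi,\pi]$ be the polar angle at the incentre, with $R_V=\{\vartheta=\pi\}$. Let $\beta(\vartheta)$ be the point of $\partial V$ with angle $\vartheta$. Put
$$\ell(\vartheta)=G_0(\beta(\vartheta))^{-1}G_0(\beta(0)),\qquad\kappa=\min\{1,(2-d(\cdot,R_V)/t)_+\},\qquad U_V=\ell(\kappa\vartheta).$$
Since $\ell$ is $2\pi$-periodic and $\kappa=1$ near $R_V$, the map $U_V$ is tame off the interior of $V$. It equals $I$ at distance at least $2t$ from $R_V$. Moreover, $G_0U_V$ is constant on $\partial V$, and $U_{\gamma V}(\gamma z)=U_V(z)$.

*Step 3: faces.* Free groups are left-orderable, so the triangles carry a $\Gamma$-invariant total order. Put $G_1=G_0\prod_VU_V$ in this order. Locally only boundedly many factors differ from $I$. Hence $G_1$ is tame and equivariant off the open triangles, and it equals $G$ off $\mathcal R_{5t}$.

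On $\partial V$ we have $G_1=G_0\,p\,U_V\,q$, where $p$ and $q$ are tame on *all* of $V$. Contract $p$ and $q$ radially to constants, and then join those constants to $I$. This is a tame homotopy from $G_1|_{\partial V}$ to a constant, so $G_1$ extends tamely over $V$. Do this for one triangle in each orbit and extend equivariantly.

*Step 4: smoothing.* Mollify $G_1$ at a controlled scale, at most $t$ and so small that the result satisfies $\|G_1^{-1}\tilde G-I\|\le\frac12$. Off $\mathcal R_{6t}$ nothing changes, because $G$ is holomorphic.

In the determinant-one case, $G_1$ takes values in $SL_\nu$, where $\nu=\dim H$. Multiply $\tilde G$ by $\exp(-\nu^{-1}\operatorname{tr}\log(G_1^{-1}\tilde G))$. This factor is an invariant continuous branch of $(\det\tilde G)^{-1/\nu}$. It is therefore smooth, and its logarithmic derivative $-\nu^{-1}\operatorname{tr}(\tilde G^{-1}d\tilde G)$ is controlled. ∎

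## 5. Gluing on a quotient of the half-plane

Let $P$ be a holomorphic idempotent on a half-plane with $\|P\|\le K$. The Beurling–Lax–Halmos theorem gives $PH^2(H)=\theta H^2(H_0)$ with $\theta$ inner, that is, isometric almost everywhere on the boundary. The operator $\theta^{-1}P$ commutes with the shift, so it is multiplication by some $\lambda$. Thus
$$P=\theta\lambda,\qquad\lambda\theta=I,\qquad\|\theta\|\le1,\qquad\|\lambda\|\le K.\tag{5.1}$$

Let $\pi:\mathbb H\to X=\mathbb H/\Gamma$ with $X$ noncompact, so that $\Gamma$ is free. We identify functions on $X$ with their lifts. If $P$ is invariant, uniqueness of $\theta$ up to a constant unitary gives a unitary representation $\rho$ with
$$\theta\circ\gamma=\theta\rho(\gamma)^{-1},\qquad\lambda\circ\gamma=\rho(\gamma)\lambda.$$
Call a holomorphic $a:\mathbb H\to GL(H_0)$ a *trivialization* of $\rho$ if $a(\gamma z)=\rho(\gamma)a(z)$ and $a^{\pm1}$ are bounded. Given one, Theorem 2 holds with
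$$\Theta=\theta a,\qquad\Lambda=a^{-1}\lambda.\tag{5.2}$$

An *averaging pair* consists of a holomorphic $B\not\equiv0$ with invariant modulus $|B|\le1$, and meromorphic functions $Q_\gamma$, $\gamma\in\Gamma$, such that
$$Q_{\gamma'\gamma}(\gamma'z)=Q_\gamma(z),\qquad\sum Q_\gamma=1,\qquad|B|\sum|Q_\gamma|\le K.$$
For bounded continuous $v$, put
$$\mathcal Av=\sum_\gamma Q_\gamma\cdot(Bv)\circ\gamma^{-1}.$$
This function is invariant, and it is holomorphic if $v$ is. The operator $\mathcal A$ has norm at most $K$ for every supremum norm with an invariant weight. If $B\bar\partial v$ is invariant, then $\bar\partial\mathcal Av=B\bar\partial v$.

Peak functions can be averaged too. Let $p$ range over an invariant family of points with $|B(p)|\ge\eta$, and suppose $F_p(p)=1$ and $\sum|F_p|\le C$. Put
$$\tilde F_p=\sum_\gamma Q_\gamma\cdot\frac{(BF_{\gamma^{-1}p})\circ\gamma^{-1}}{B(\gamma^{-1}p)}.\tag{5.3}$$
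Then $\tilde F_p(p)=1$, $\sum|\tilde F_p|\le CK/\eta$ and $\tilde F_{\gamma p}\circ\gamma=\tilde F_p$.

**Proposition 5.1.** Suppose $X$ has an averaging pair. Let $S$ be closed, invariant and sparse, with $|B(z)|\ge\eta$ and $d(z,\gamma z)\ge\eta$ for $z\in S$ and $\gamma\ne1$. If a holomorphic $G$ on $\mathbb H\setminus S$ satisfies (4.1), then $\rho$ has a trivialization $a$ with $\|a^{\pm1}\|$ controlled. If $\det G=\det\rho=1$, one can take $\det a=1$.

*Proof.* Apply (M) to $-\log|B|$. There is a controlled $\eta'\in(0,\eta]$ such that, from each point of $S$, the rays on which $|B|\ge\eta'$ have measure at least $\frac12$.

Put $t=\eta'/20$ and lift a maximal $t$-separated subset of $\pi(S)$. By (S1), (5.3) and Lemma 2.2, there are equivariant rays from these points that satisfy (2.2) and on which $|B|\ge\eta'$. Lemma 4.1 gives $\tilde G$.

The form $\alpha=\tilde G^{-1}\bar\partial\tilde G$ is invariant and has controlled norm. It vanishes off the sparse set $W=\overline{\mathcal R_{6t}}$, and $|B|\ge\eta'/2$ on $W$.

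If $\gamma\neq1$ moves $z\in W$ by $\varepsilon$, then at least $1/\varepsilon$ translates of one ray pass within distance $2$ of $z$. So $\varepsilon\ge c$ by (2.2), and the invariant case of Lemma 3.1 applies to $W$.

For a small controlled $\tau$, the operator $u\mapsto\mathcal AT(u/B)$ satisfies the hypotheses of Lemma 3.2. Take $a=\tilde GM$. ∎

## 6. The class 𝒮(m,s)

If $f$ is constant, then $X$ is simply connected. The plane and the sphere are trivial cases. So assume $X=\mathbb H/\Gamma$ is noncompact. Since $f$ is $\frac12$-Lipschitz, $d(z,\gamma z)\ge s$ for all $z$ and all $\gamma\ne1$.

**Lemma 6.1.** There is a closed invariant sparse set $\Sigma$ such that every loop in $X\setminus\pi(\Sigma)$ is contractible in $X$.

*Proof.* Put $\eta=s/10$. Take $S$ from Lemma 2.1 for $f$ and $\eta$, and take $\psi$ from (S3). Let $a$ range over a finite $\eta$-net of the unit ball of $\mathbb C^m$.

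All loops in $U=\{|f-a|<4\eta\}$ are contractible in $X$. So $\pi$ has a holomorphic section $\iota:U\to\mathbb H$, which is a local isometry. Put
$$Y_a=\{x:\ |f(x)-a|\le2\eta,\ \iota(x)\in S\}.$$
Let $\kappa$ be a smooth cutoff function of $f$, supported in $U$ and equal to $1$ where $|f-a|\le3\eta$. Since $f$ is holomorphic, $|\nabla\kappa|^2+|\Delta\kappa|\le C\Delta|f|^2$. By (2.1), the bounded function
$$\kappa^2e^{\psi\circ\iota}+C|f|^2$$
is subharmonic on $X$, with Laplacian at least $c$ within distance $\eta$ of $Y_a$. By (S3), $\pi^{-1}(Y_a)$ is sparse. Let $\Sigma$ be the closure of the union of these sets.

Consider a loop avoiding $\pi(\Sigma)$, and choose $a$ with $|f-a|\le\eta$ at its base point. The loop cannot reach $\{|f-a|=2\eta\}$. Otherwise $\iota$ would map its initial arc to a connected set that misses $S$ and whose image under $f$ has diameter at least $\eta$. So the loop lies in $U$ and is contractible. ∎

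Choose a section of $\pi$ that is holomorphic off $\pi(\Sigma)$ and Borel on it. It defines a Borel map $\sigma:\mathbb H\to\Gamma$ that is locally constant off $\Sigma$ and satisfies $\sigma(\gamma z)=\gamma\sigma(z)$.

**Lemma 6.2.** $X$ has an averaging pair with $B=1$ and $K=C(m,s)$.

*Proof.* Let $\Gamma$ act on $\ell^1(\Gamma)$-valued functions and forms as follows: $\gamma\cdot v$ is the pullback of $v$ by $\gamma^{-1}$, followed by left translation by $\gamma$.

Mollify $z\mapsto\delta_{\sigma(z)}$ at scale $1$. The result $\chi=(\chi_\gamma)$ is smooth and invariant, with $\chi_\gamma\ge0$ and $\sum\chi_\gamma=1$. The form $\bar\partial\chi$ is bounded by a constant $C_0$ and vanishes off $W=\overline{\Sigma_1}$. It takes values in the subspace $\ell^1_0$ of sequences with sum zero.

Take $T$ from the invariant case of Lemma 3.1, with $\tau=1/(2C_0)$. For an invariant $\ell^1_0$-valued form $u$ vanishing off $W$, put
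$$T'u=\sum_\gamma\chi_\gamma\,(\gamma\cdot Tu),\qquad Eu=\sum_\gamma(\gamma\cdot Tu)\,\bar\partial\chi_\gamma .$$
Both are invariant, $Eu$ vanishes off $W$, and $\bar\partial T'u=u+Eu$. Since $\varphi$ is invariant, $\|E\|\le\frac12$ in the weighted norm. Therefore
$$(Q_\gamma)=\chi-T'(I+E)^{-1}\bar\partial\chi$$
is holomorphic and invariant, has controlled $\ell^1$ norm, and has sum $1$. ∎

Proposition 5.1, applied with $S=\Sigma$ and $G=\rho\circ\sigma$, now gives a dimension-free extension of [B1, Theorem 1.6].

**Theorem 3.** If $X=\mathbb H/\Gamma\in\mathcal S(m,s)$, every unitary representation $\rho$ of $\Gamma$ has a trivialization with $\|a^{\pm1}\|\le C(m,s)$. If $\rho$ takes values in $SU(\nu)$, one can take $\det a=1$.

With (5.2), this proves Theorem 2(a).

## 7. Denjoy domains

After a Möbius map, $E$ is a compact subset of $\mathbb R$. The point $\infty$ is removable for bounded functions, so we work on $\Omega=\mathbb C\setminus E$. For $z\in\mathbb H$ put $\omega(z)=\mu_z(E)$. This harmonic function tends to $0$ at each point of $\mathbb R\setminus E$.

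**Lemma 7.1.** If $W\subset\{\omega\ge\varepsilon\}$ is sparse, the hypotheses of Lemma 3.1 hold on $\Omega$ with a controlled $K$.

*Proof.* Let $(z_j)$ be a maximal $\frac15$-separated subset of $W$. Its discs $D_j$ cover $W$ and are locally finite in $\Omega$. For bounded real $e$ supported in $E$, put
$$\Phi_e(z)=\int\frac{e(t)\,dt}{t-z}.$$
On $\mathbb H$ we have $\operatorname{Im}\Phi_e=\pi\int e\,d\mu_z$. By symmetry, $\sum|e_k|\le1$ implies $\sum|\operatorname{Im}\Phi_{e_k}|\le\pi$ on all of $\Omega$.

Put $L=2/\varepsilon$, $\beta=1/(10L)$ and $I_j=[x_j-Ly_j,x_j+Ly_j]$. Then $\mu_{z_j}(E\cap I_j)\ge\varepsilon/2$. With $o_j$ from (S2), let
$$e_j=\beta|o_j|1_{E\cap I_j},\qquad\Phi_j=\Phi_{e_j}.$$
We have $\sum e_j\le\beta$. Since $\int-\log|o_j|\,d\mu_{z_j}\le C$, the inequalities of Chebyshev and Harnack give $\operatorname{Im}\Phi_j\ge c$ on $D_j$.

First take finitely many indices, ordered so that $y_1\ge y_2\ge\cdots$. Define
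$$g_j=\sin\Phi_j\ \prod_{k<j}\cos\big(\Phi_k-\operatorname{Re}\Phi_k(z_j)\big)\prod_{k>j}\cos\Phi_k.$$
For independent random signs $\epsilon_k$, the variables $\epsilon_j\exp\big(i\sum_{k<j}\epsilon_k\operatorname{Re}\Phi_k(z_j)\big)$ are orthonormal. The coefficients of $\exp(i\sum\epsilon_k\Phi_k(z))$ against them are $ig_j(z)$. Bessel's inequality therefore gives $\sum|g_j|^2\le e^{2\pi}$ on $\Omega$.

Let $z\in D_j$. From $\sum|\Phi_k'|\le\pi\beta/y$ we get
$$\sum_k|\Phi_k(z)-\operatorname{Re}\Phi_k(z_j)|\le2\pi\beta\le1.$$
By Cauchy–Schwarz,
$$\sum_{k>j}|\Phi_k(z)|^2\le\sum_{k>j}\int e_k\,dt\int\frac{e_k\,dt}{|t-z|^2}\le2Ly_j\beta\cdot\frac{\pi\beta}{\operatorname{Im}z}\le1.$$
Now $|\cos w|\ge e^{-|w|^2}$ for $|w|\le1$, and $|\sin w|\ge|\operatorname{Im}w|$. So $|g_j|\ge c$ on $D_j$. Take $h_j=(g_j/c)^2$, and pass to infinitely many indices by normal families.

To construct $b$, let $\kappa_j$ be $1_E$ times the sign of either the real or the imaginary part of $(t-z_j)^{-2}$. One of the two choices gives
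$$|\Phi_{\kappa_j}'(z_j)|\ge\tfrac12\int_E|t-z_j|^{-2}dt\ge\frac{\pi\varepsilon}{2y_j}.$$
The function $s_j=e^{i\Phi_{\kappa_j}}$ has modulus between $e^{-\pi}$ and $e^\pi$. The $\ell^2$-valued map $b=\big(h_j\,(s_j-s_j(z_j))\big)_j$ has the required properties. ∎

**Lemma 7.2.** Let $0<\varepsilon<\frac13$. There are a closed sparse set $S\subset\{\varepsilon\le\omega\le3\varepsilon\}$ and a union $O$ of components of $\mathbb H\setminus S$ such that
$$\{\omega<\varepsilon\}\subset O\subset\{\omega<3\varepsilon\}.$$
From each point of $S$, the rays on which $\omega\ge c\varepsilon$ have measure at least $\varepsilon/2$.

*Proof.* Apply Lemma 2.1 to a holomorphic function of modulus $e^{-\omega}$, with $\eta=e^{-\varepsilon}-e^{-3\varepsilon}$. Let $S$ be the part of the resulting set where $\varepsilon\le\omega\le3\varepsilon$. Every path from $\{\omega<\varepsilon\}$ to $\{\omega\ge3\varepsilon\}$ meets $S$. Let $O$ be the union of the components that meet $\{\omega<\varepsilon\}$.

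For the last assertion, move the point to the centre of the disc. Remove the maximal dyadic arcs on which the mean of the boundary values of $\omega$ is below $\varepsilon/2$. The remainder has measure at least $\varepsilon/2$. If $\xi$ lies in it, then $\omega(r\xi)\ge c\varepsilon$, because the Poisson kernel is at least $c/|I|$ on the dyadic arc $I\ni\xi$ of length about $1-r$. ∎

**Proof of Theorem 2(b).** Factor $P=\theta_\pm\lambda_\pm$ as in (5.1) on the upper and lower half-planes. On $\mathbb H$ define the holomorphic functions
$$F(z)=\theta_-(\bar z)^*\theta_+(z),\qquad J(z)=\lambda_+(z)\lambda_-(\bar z)^*.$$
All these functions and their adjoints have strong nontangential limits almost everywhere.

At almost every point of $\mathbb R\setminus E$, the isometries $\theta_\pm$ have the same range, $\operatorname{ran}P$. There $F$ is unitary, $\theta_+=\theta_-F$ and $\lambda_-=F\lambda_+$. Consequently,
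$$JF=\lambda_+\lambda_+^*\ge I,\qquad FJ=\lambda_-\lambda_-^*\ge I$$
at these points.

Put $\varepsilon=1/(6+6K^2)$. By the Poisson formula, the real parts of $JF$ and $FJ$ are at least $1-(1+K^2)\omega$. So on $\{\omega<3\varepsilon\}$ the operator $F$ is invertible, with $\|F^{-1}\|\le2K^2$. In particular we may identify the coefficient spaces of $\theta_+$ and $\theta_-$.

Take $S$ and $O$ from Lemma 7.2. Put $G=F^{-1}$ on $O$ and $G=I$ on the other components of $\mathbb H\setminus S$. By Lemmas 2.2 and 7.2, there are rays from a maximal $1$-separated subset of $S$ that satisfy (2.2) and lie in $\{\omega\ge c\varepsilon\}$. Apply Lemma 4.1 with trivial $\Gamma$ and $t=1$. The resulting $\tilde G$ equals $G$ off a sparse set $W$. By Harnack's inequality, $\omega\ge c$ on $W$.

Define
$$(\Theta_0,\Lambda_0)=\begin{cases}(\theta_+\tilde G,\ \tilde G^{-1}\lambda_+)&\text{for }y>0,\\(\theta_-,\ \lambda_-)&\text{for }y<0.\end{cases}$$
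Near each point of $\mathbb R\setminus E$ we have $\tilde G=F^{-1}$. There the two definitions are bounded and holomorphic, with equal boundary values almost everywhere. By Morera's theorem they join holomorphically. Thus on $\Omega$,
$$\Theta_0\Lambda_0=P,\qquad\Lambda_0\Theta_0=I,\qquad\bar\partial\Theta_0=\Theta_0\alpha,\qquad\bar\partial\Lambda_0=-\alpha\Lambda_0,$$
where $\alpha=\tilde G^{-1}\bar\partial\tilde G$, extended by zero.

Lemmas 7.1, 3.1 and 3.2 give $M$ on $\Omega$ with $\bar\partial M=-\alpha M$. Then $\Theta=\Theta_0M$ and $\Lambda=M^{-1}\Lambda_0$ are holomorphic. Every constant depends only on $K$. ∎

## 8. Jones–Marshall surfaces

In this section constants may depend on $X$ and $o$. Write $g=g(\cdot,o)$, and let $c_j$ be its critical points. By Varopoulos' theorem [G, VII.2] and normal families, there are $h_j\in H^\infty(X)$ with
$$h_j(c_k)=\delta_{jk},\qquad\sum|h_j|\le M.$$
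Let $B$ be the Blaschke product with zeros $\pi^{-1}\{c_j\}$. It converges because each orbit is a Blaschke sequence and $h_1$ vanishes on all but one of them.

### Step 1. An averaging pair

This step follows [P]. Write $g=\sum_\gamma g_\gamma$, where $g_\gamma$ is the Green function of $\mathbb H$ with pole $\gamma\tilde o$ and $\tilde o$ is a lift of $o$. Put $Q_\gamma=\partial g_\gamma/\partial g$. We claim that $|B|\sum|Q_\gamma|\le1$.

For a regular value $t$, the surface $\{g>t\}$ is compact bordered and has Green function $g-t$. Its universal cover is the component of its preimage that contains $\tilde o$. The corresponding quotients $Q^t_\gamma$ are nonnegative on the border, with sum $1$. The maximum principle, applied to the subharmonic function $|B|\sum|Q_\gamma^t|$, bounds it by $1$. These covers exhaust $\mathbb H$ as $t\to0$, which proves the claim.

Since $|\nabla g_\gamma|=\sinh g_\gamma\ge g_\gamma$, we also obtain
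$$|\nabla\log g|\ge|B|.\tag{8.1}$$

### Step 2. Geometry away from the critical points

Let $X(\eta)$ be the set of $x$ such that $|F(x)|\ge\eta$ for some $F\in H^\infty(X)$ with $|F|\le1$ that vanishes at all $c_j$. Then $|B|\ge\eta$ on $X(\eta)$. The $\eta$-neighbourhood of $X(\eta)$ lies in $X(\eta/2)$.

*The injectivity radius is bounded below on $X(\eta)$.* Since $g\to0$ at infinity, $X$ has no cusps. Suppose $\gamma$ moves a lift of $x$ very little, and write
$$\mathbb H/\langle\gamma\rangle=\{|\operatorname{Re}w|<l\}/2\pi i\mathbb Z.$$
The hyperbolic density is comparable to the reciprocal of the *depth* $l-|\operatorname{Re}w|$. So $x$ has large depth $D$.

Beyond a fixed depth, $g$ has no poles and is positive harmonic. Its Fourier expansion there is $a+b\operatorname{Re}w$ plus a remainder. Positivity gives $|b|\le Ca/l$, and bounds the remainder and its gradient by $Cae^{-\text{depth}}$. At depth $\sqrt D$, on the side where $b\operatorname{Re}w\ge0$, (8.1) therefore gives
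$$|F|\le|B|\le C\sqrt D\,\big(D^{-1}+e^{-\sqrt D}\big).$$
By its Laurent expansion, $F$ varies by $O(e^{-\sqrt D})$ on the region of depth at least $\sqrt D$. Hence $|F(x)|<\eta$ for large $D$, as required.

Now fix a small $r=r(\eta)$, and let $x\in X(\eta)$ with $g(x)\le\max_j g(c_j)$. Because $g$ is positive superharmonic, Hardy's inequality
$$\int\phi^2|\nabla\log g|^2\le4\int|\nabla\phi|^2$$
holds for compactly supported $\phi$. With (8.1), it bounds the capacity of $\mathbb B(x,r)$ below. That capacity is at most $2\pi/\min_{\partial\mathbb B(x,r)}g(\cdot,x)$. Harnack's inequality and the maximum principle now give
$$g(\cdot,x)\le C\min\{1,\,g/g(x)\}\quad\text{off }\mathbb B(x,r).\tag{8.2}$$

### Step 3. Gradient paths

Follow the two descending gradient paths from $c_j$, continuing downwards through any critical point they meet. Stop each at the first point $x_j^\pm$ where $|h_j-1|=\frac12$. A path that never stops tends to infinity. Let $\ell_j$ be the union of the two paths.

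*For each $\eta$, the lift of $X(\eta)\cap\bigcup\ell_j$ is sparse.* List a maximal $3r$-separated subset of the part of one path in $X(\eta)$, in order, as $p_1,p_2,\dots$. By (8.1), $\log g$ drops by at least $r\eta/2$ between consecutive points. By (8.2) and symmetry,
$$g(p_i,p_k)\le Ce^{-c|i-k|}\qquad(i\ne k).$$
Estimate (8.2) also bounds the sum of the Green functions of $\mathbb H$ between one lift of $p_i$ and its other lifts. So the lifted points satisfy Carleson's interpolation condition.

Thus the lift of each $X(\eta)\cap\ell_j$ is sparse, uniformly in $j$. Let $\psi_j$ be its potential from (S3). The bounded subharmonic function $\sum|h_j|^2e^{\psi_j}$ has Laplacian at least $\sum|h_j|^2e^{\psi_j}\Delta\psi_j$. Since $|h_j|\ge\frac12$ on $\ell_j$, (S3) proves the assertion.

### Step 4. Cuts

The functions $h_j(1-h_j)$ show that all $x_j^\pm$ lie in one set $X(\eta_0)$. By (8.1), applied to the last part of each path,
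$$g(x_j^\pm)\le(1-c)g(c_j).$$
Since $\sum|h_j|\le M$, small balls contain boundedly many $x_j^\pm$. By Steps 2 and 3, their lifts form a finite union of interpolating sequences. So (5.3) supplies equivariant peak functions for them.

By Morse theory, $H_1(X,\mathbb Z)$ has a basis of simple closed curves $Z_k$, where $Z_k$ passes through $c_k$ in the ascending directions and otherwise lies in $\{g>g(c_k)\}$. Their lifts are crosscuts of $\mathbb H$.

Let $p$ be a lift of $x_j^\pm$. Consider the boundary points separated from $p$ by a lift of some $Z_k$ with $g(c_k)\ge g(c_j)$. By the maximum principle they have $\mu_p$-measure at most $g(p)/g(c_j)\le1-c$. Lemma 2.2 gives equivariant rays whose endpoints avoid these sets and the fixed points of $\Gamma$.

Attach the projected rays to $\ell_j$. This gives a proper bi-infinite curve $L_j$. The family $(L_j)$ is locally finite, by (2.2) and because each set $\{g\ge t\}$ contains only finitely many $c_j$. Put $L=\bigcup L_j$. The lift of $L\cap X(\eta)$ is sparse for every $\eta$.

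*Every loop in $X\setminus L$ is contractible in $X$.* By the choice of endpoints, the intersection numbers satisfy $L_j\cdot Z_k=\pm\delta_{jk}$ whenever $g(c_k)\ge g(c_j)$. This triangularity shows that every cycle missing $L$ is null-homologous.

If $X\setminus L$ contained a noncontractible loop, it would contain a simple one. That curve would bound a compact subsurface of positive genus. The unbounded curves $L_j$ miss its boundary, so they miss the whole subsurface. But the subsurface contains a cycle that is not null-homologous, a contradiction.

So $\pi$ has a holomorphic section $\iota$ over $X\setminus L$. It defines a locally constant equivariant map $\sigma:\pi^{-1}(X\setminus L)\to\Gamma$.

### Step 5. Proof of Theorem 2(c)

Each $P(c_j)$ is conjugate to one orthogonal projection $P_0$ by an operator $e^{ia_j}e^{b_j}$, with $\|a_j\|,\|b_j\|\le C(K)$. After conjugating $P$ by $\exp(i\sum h_ja_j)\exp(\sum h_jb_j)$, we may assume $P(c_j)=P_0$ for all $j$.

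Regard $f=(P-P_0)/C$ as a map into a Euclidean unit ball. Then $\{|f|\ge\eta\}\subset X(\eta)$. Choose $\eta$ so that $|f|\le5\eta$ implies $\|P-P_0\|\le\frac12$. Take $S'$ from Lemma 2.1 for $f$ and $\eta$, and put
$$Y=L\cap\{|f|\ge\eta\},\qquad Y'=\{x\notin L:\ |f(x)|\ge4\eta,\ \iota(x)\in S'\}.$$
The lift of $Y$ is sparse. We show that the lift of $Y'$ is sparse too.

Points of $Y'$ within $\eta$ of $L$ are within $\eta$ of $Y$. For the remaining points, let $\kappa$ be the product of two cutoffs. The first is a function of $f$ that vanishes for $|f|\le2\eta$ and equals $1$ for $|f|\ge3\eta$. The second has bounded derivatives, vanishes near $L$, and equals $1$ at distance at least $\eta/2$ from $L$. Then
$$|\nabla\kappa|^2+|\Delta\kappa|\le C\Delta|f|^2+C1_{Y_\eta}.$$
Let $\psi$ and $\psi_Y$ be the potentials from (S3) for $S'$ and $\pi^{-1}(Y)$. By (2.1), the bounded function $\kappa^2e^{\psi\circ\iota}+C|f|^2+C\psi_Y$ is subharmonic on $\mathbb H$. Its Laplacian is at least $c$ within $\eta/2$ of the lifts of the remaining points. So (S3) applies.

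Put $S=\pi^{-1}(\overline{Y\cup Y'})$. It is sparse and lies over $X(\eta)$. By the choice of $S'$, every path from $\{|f|<4\eta\}$ to $\{|f|\ge5\eta\}$ meets $Y\cup Y'$. Hence each component of $X\setminus\pi(S)$ is of one of two kinds.

* It meets $\{|f|<4\eta\}$, and so lies in $\{|f|<5\eta\}$. Over it put $G=\lambda PV$, where $V:H_0\to\operatorname{ran}P_0$ is a fixed unitary. Then $\|Gv\|\ge\|PVv\|\ge\frac12\|v\|$, so $G$ is boundedly invertible.
* It lies in $\{|f|\ge4\eta\}$, and so misses $L$. Over it put $G=\rho\circ\sigma$.

This $G$ satisfies (4.1). Proposition 5.1 and (5.2) finish the proof. ∎

## 9. Proof of Theorem 1

We use the disc corona theorem with Uchiyama's bound ([N, Appendix 3], [TW]). If $a$ is holomorphic with values in a Hilbert space and $\delta\le\|a(z)\|\le1$, there is a holomorphic functional $\beta$ with $\beta a=1$ and $\|\beta\|\le C\delta^{-2}\log(e/\delta)$.

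**Lemma 9.1.** The same holds on $X$, with bound $C(m,s)\delta^{-2}\log(e/\delta)$ in case (a), $C(\delta)$ in case (b), and $C(X,\delta)$ in case (c).

*Proof.* In cases (a) and (c), let $\tilde\beta$ be a solution on the universal cover. In case (a), take $\beta=\mathcal A\tilde\beta$. In case (c), following [JM], put
$$\beta_0=\sum_j h_j\frac{\langle\cdot,a(c_j)\rangle}{\|a(c_j)\|^2},\qquad\beta=\beta_0+\mathcal A\Big(\frac{1-\beta_0a}{B}\,\tilde\beta\Big).$$

In case (b), let $\beta_\pm$ be solutions on the two half-planes. The function $q(z)=\langle a(z),a(\bar z)\rangle$ is holomorphic on $\Omega$ and is at least $\delta^2$ on $\mathbb R\setminus E$. Extend $\omega$ to $\Omega$ by reflection. Then $\operatorname{Re}q\ge\delta^2-2\omega$. With $\varepsilon=\delta^2/40$, the functional $\beta_0=\langle\cdot,a(\bar z)\rangle/q$ is a holomorphic solution on $\{\omega<10\varepsilon\}$, of norm at most $2/\delta^2$.

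Take $S$ and $O$ from Lemma 7.2. Let $\chi_+$ be the mollification of $1_{\mathbb H\setminus O}$ at scale $1$, extended by zero, and put $\chi_-(z)=\chi_+(\bar z)$. By Harnack's inequality, $\chi_++\chi_-$ vanishes near $\mathbb R\setminus E$ and equals $1$ where $\omega\ge9\varepsilon$. So
$$\beta_1=(1-\chi_+-\chi_-)\beta_0+\chi_+\beta_++\chi_-\beta_-$$
is a smooth solution on $\Omega$.

The form $\bar\partial\chi_+$ is bounded and vanishes off $\overline{S_1}$. Lemmas 7.1 and 3.1, used for each half-plane, give functions $V_\pm$ on $\Omega$ of norm at most $C(\delta)$, with values in the bounded alternating bilinear forms, such that
$$\bar\partial V_\pm=(\beta_0\wedge\beta_\pm)\,\bar\partial\chi_\pm.$$
Since $(\beta_0\wedge\beta_\pm)(a,\cdot)=\beta_\pm-\beta_0$, the functional $\beta=\beta_1-(V_++V_-)(a,\cdot)$ is holomorphic. It satisfies $\beta a=1$ because $V_\pm$ are alternating. ∎

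**A left inverse.** Let $A_1,\dots,A_k$ be the columns of $A$ and put $a=A_1\wedge\dots\wedge A_k$. Then $\|a\|^2=\det(A^*A)\in[\delta^2,1]$. Take $\beta$ from Lemma 9.1 and define
$$(A'v)_i=\beta(A_1\wedge\dots\wedge A_{i-1}\wedge v\wedge A_{i+1}\wedge\dots\wedge A_k).$$
Then $A'A=I$. For a unit vector $u\in\mathbb C^k$,
$$\sum_i u_i(A'v)_i=\beta\big(v\wedge(\wedge^{k-1}A)\xi\big)$$
for some unit vector $\xi\in\wedge^{k-1}\mathbb C^k$. Hence $\|A'\|\le\|\beta\|$.

**The completion.** Apply Theorem 2 to $P=I-AA'$. We have $\Lambda A=\Lambda PA=0$ and $A'\Theta=A'P\Theta=0$. Therefore
$$\tilde A=(A\ \ \Theta)\qquad\text{has inverse}\qquad\begin{pmatrix}A'\\\Lambda\end{pmatrix}.$$
In particular $\dim H_0=n-k$, and the stated bounds follow.

**Determinant one in case (a).** Let $\nu=n-k<\infty$ and $D=\det\tilde A$. Let $\Pi$ be the pointwise orthogonal projection onto $(\operatorname{ran}A)^\perp$. Then $|D|=\|a\|\,|\det\Pi\Theta|$ and $\Lambda\Pi\Theta=I$. Hence
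$$\delta/\|\Lambda\|\le|D|^{1/\nu}\le\|\Theta\|.$$
Let $w$ be a holomorphic $\nu$th root of $D$ on $\mathbb H$. It satisfies $w\circ\gamma=\chi(\gamma)w$ for a character $\chi$ with $\chi^\nu=1$. The representation $\chi I_\nu$ takes values in $SU(\nu)$, so Theorem 3 gives it a trivialization $U$ with $\det U=1$.

The function $U/w$ is invariant, and $(A\ \ \Theta U/w)$ has determinant one. Its norm and the norm of its inverse are bounded in terms of $m$, $s$ and $\delta$ only. ∎
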